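\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Largest Ball of Fully Separable States for Multipartite Systems of Arbitrary Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
States of sufficiently low purity are fully separable, but the sharp threshold has been known only for two parties. We prove that all three-qubit states with $\Tr\rho^2\le 1/7$ and all four-qubit states with $\Tr\rho^2\le 11/168$ are fully separable, and that both numbers are optimal. More generally, we find the exact threshold for every three- or four-party system that contains a $2\times2$ or $2\times3$ pair. For $n$ parties of arbitrary dimensions, the largest separable ball around the identity matrix is shown to have radius of order $(2/3)^{n/2}$. This closes the exponential gap left by Gurvits and Barnum and by Aubrun and Szarek. For $n\ge9$ the radius does not depend on the local dimensions, and we determine it to within $2\%$. Improved lower bounds on the volume of separable states follow.
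\end{abstract}

\maketitle

Entanglement is a basic resource of quantum information processing, and enough noise always destroys it. \.{Z}yczkowski, Horodecki, Sanpera and Lewenstein \cite{ZHSL} showed that the maximally mixed state has a whole neighborhood of separable states, so that the volume of separable states (VOSS) is positive. It is then natural to ask how large this neighborhood is. Deng and Chen \cite{DC} showed that a state of any $N$-dimensional multipartite system is fully separable if $\Tr\rho^2\le N/(N^2-1)$, and deduced a lower bound on the VOSS.

The strongest criteria of this kind are usually stated in terms of the radius $a$ of the largest Hilbert--Schmidt ball of fully separable matrices around the identity. The criterion of Ref.~\cite{DC} amounts to $a^2\ge1/N$. Gurvits and Barnum proved that $a=1$ for two parties \cite{GB02}. For $n$ parties of dimension $d$ they obtained $a^{-2}\le[(2d-1)^{n-2}(d^2-1)+1]/d^n$ \cite{GB05}, which grows like $(2-1/d)^n$. For $n$ qubits, Hildebrand \cite{H06,H07} proved that
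\begin{equation}\label{known}
\frac{\lceil 3^n/4\rceil+1}{2^n}\le a^{-2}\le\frac{\frac{17}{2}\,3^{n-3}+1}{2^n}.
\end{equation}
Two problems were left open. For $d\ge3$, the known growth rates $3/2$ and $2-1/d$ leave an exponential gap, as Aubrun and Szarek pointed out \cite{AS}. Moreover, the exact radius is unknown for more than two parties \cite{ZD}. Even for three qubits, Eq.~(\ref{known}) only gives $16/19\le a^2\le1$.

In this paper we settle the first problem, and we settle the second for an infinite family of systems that includes three and four qubits. A topological argument shows that $a=1$ for the systems $d\times2\times2$ and $d\times2\times3$. A variational argument then reduces arbitrary local dimensions to qubits. Together they give a computable purity criterion for every multipartite system, and a lower bound on the VOSS. We finally show that the criterion is optimal or nearly so.

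We first fix the notation. A system is specified by $D=(d_1,\dots,d_n)$ with all $d_k\ge2$, and $N=d_1\cdots d_n$. A state is fully separable if it is a mixture of product states. We write $\|X\|^2=\Tr X^\dagger X$. A Hermitian operator $W$ is \emph{block positive} if $\langle\psi|W|\psi\rangle\ge0$ for all product vectors $\psi$. By convex duality, $\rho$ is fully separable if and only if $\Tr W\rho\ge0$ for all such $W$.

A traceless block-positive operator has zero diagonal in every product basis, and so it vanishes. Hence the block-positive operators of unit trace form a closed convex set containing no ray, which is therefore compact. Define
\begin{equation}\label{defC}
C(D)=\max_{W\ne0\ \text{block positive}}\frac{\|W\|^2}{(\Tr W)^2}.
\end{equation}
By duality, $a=C(D)^{-1/2}$. Product projectors show that $C(D)\ge1$. Extending $W$ by zero shows that $C(D)$ is nondecreasing in each $d_k$. We write $C_n$ for the value for $n$ qubits. The theorem of Ref.~\cite{GB02} says that $C(d_1,d_2)=1$.

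Our first lemma is the standard passage to normalized states (cf.\ Ref.~\cite{GB05}).

\textit{Lemma} 1. Let $n\ge2$ and $C=C(D)$. Every state with
\begin{equation}\label{purity}
\Tr\rho^2\le\frac{1}{N-1/C}
\end{equation}
is fully separable, and no larger threshold has this property.

\textit{Proof}. Condition (\ref{purity}) reads $\|\rho-I/N\|^2\le1/[N(NC-1)]$. If $W$ is block positive with unit trace, then $\|W-I/N\|^2\le(NC-1)/N$. The Cauchy--Schwarz inequality gives
\[
\Tr W\rho=\tfrac1N+\Tr[(W-\tfrac IN)(\rho-\tfrac IN)]\ge0 .
\]
For optimality, choose a unit-trace maximizer $W$ in (\ref{defC}) whose eigenvalues are all below $C$. If $C>1$, any maximizer will do, since $\|W\|=\sqrt C<C$. If $C=1$, take half the swap operator on two-dimensional subspaces of two parties, tensored with a product projector. For small $\eta>0$, the state proportional to $(C-\eta)I-W$ has negative expectation of $W$, so it is not fully separable. Its purity tends to $1/(N-1/C)$ as $\eta\to0$. $\square$

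To estimate $C(D)$ we single out one party $A$ and call the other parties $R$. For block-positive $W$, put
\[
\phi(X)=\Tr_A[(X\otimes I)W],\qquad \sigma=\Tr_RW\ge0 .
\]
Then $\Tr\phi(X)=\Tr\sigma X$, and $\phi(X)$ is block positive on $R$ whenever $X\ge0$. For every orthonormal basis $\{X_\alpha\}$ of matrices on $A$,
\begin{equation}\label{parseval}
\|W\|^2=\sum_\alpha\|\phi(X_\alpha)\|^2 .
\end{equation}

On party $A$, the operator $W$ is supported on the range of $\sigma$. Indeed, let $\sigma|e\rangle=0$, and let $|v\rangle$ be arbitrary. Then $\phi(|e\rangle\langle e|)$ is block positive and traceless, so it vanishes. Now apply $t^{-1}\phi$ to $(t|e\rangle+|v\rangle)(t\langle e|+\langle v|)$ and let $t\to+\infty$. The limit $\phi(|e\rangle\langle v|+|v\rangle\langle e|)$ is block positive and traceless, so it vanishes too. Replacing $|v\rangle$ by $i|v\rangle$ gives $\phi(|e\rangle\langle v|)=0$.

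Let $p_1,\dots,p_m$ be the nonzero eigenvalues of $\sigma$, with eigenvectors $|i\rangle$. Suppose that $L$ is a linear Hermiticity-preserving map with $\|L(|\psi\rangle\langle\psi|)\|^2\le\gamma\langle\psi|\sigma|\psi\rangle^2$ for all $\psi$, and set
\[
c_{ij}=c_{ji}=\frac{\|L(|i\rangle\langle j|)\|^2}{\gamma\,p_ip_j}.
\]
We average over $\psi$, as in proofs of the bipartite theorem \cite{SWZ}. Take $|\psi\rangle=\sum_i\sqrt{x_i/p_i}\,e^{{\rm i}\theta_i}|i\rangle$ with $x_i\ge0$ and independent uniform phases. The mean of $\|L(|\psi\rangle\langle\psi|)\|^2$ is
\[
\gamma\sum_{i\ne j}c_{ij}x_ix_j+\Big\|\sum_i\frac{x_i}{p_i}L(|i\rangle\langle i|)\Big\|^2 ,
\]
while $\langle\psi|\sigma|\psi\rangle=\sum_ix_i$. Therefore
\begin{equation}\label{phase}
c_{ii}\le1,\qquad\sum_{i\ne j}c_{ij}x_ix_j\le\Big(\sum_ix_i\Big)^2 .
\end{equation}

The next lemma is the known recursion for qubits \cite{GB05,H06}. We include a short proof.

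\textit{Lemma} 2. $C_{n+1}\le\frac32C_n-2^{-n}$.

\textit{Proof}. Let $W$ act on $n+1$ qubits with $\Tr W=1$. By continuity we may assume $\sigma>0$. Let $L(X)$ be the traceless part of $\phi(X)$, so that we can take $\gamma=C_n-2^{-n}\ge2^{-n}$. By (\ref{phase}), $c_{11},c_{22}\le1$ and $c_{12}\le2$. With $s=p_1p_2\le1/4$, Eq.~(\ref{parseval}) gives
\[
\|W\|^2\le2^{-n}(1-2s)+\gamma(1+2s).
\]
The right side is largest at $s=1/4$, where it equals $\frac32C_n-2^{-n}$. $\square$

The following lemma handles arbitrary dimensions. It says that a party whose additional levels are really used contributes a factor of at most $11/8$, which is less than the factor $3/2$ in Lemma 2.

\textit{Lemma} 3. Let $D'$ be obtained from $D$ by replacing $d_k$ with $2$, and $D''$ by deleting $d_k$. Then
\begin{equation}\label{reduce}
C(D)\le\max\Big\{C(D'),\ \frac{11}{8}\,C(D'')\Big\}.
\end{equation}

\textit{Proof}. Let $W$ be a unit-trace maximizer in (\ref{defC}), and let $A$ be party $k$. If $m\le2$, then $W$ is supported on a two-dimensional subspace of $A$, and $C(D)\le C(D')$. So let $m\ge3$. Take $L=\phi$ and $\gamma=C(D'')$, and put $Q(x)=\sum_{i,j}c_{ij}x_ix_j$.

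For a probability vector $x$, let $K=\sum_i\sqrt{x_i/p_i}\,|i\rangle\langle i|$. The operator $(K\otimes I)W(K\otimes I)$ is block positive, with unit trace and squared norm $\gamma Q(x)$. Thus $Q$ attains its maximum over the simplex at the interior point $p$. Write $Q(p)=C(D)/\gamma=1+\delta$. The first- and second-order conditions for a maximum give
\begin{equation}\label{crit}
\sum_jc_{ij}p_j=1+\delta,\qquad 2c_{ij}\ge c_{ii}+c_{jj}
\end{equation}
for all indices. We assume $\delta>3/8$ and derive a contradiction.

Put $b_i=c_{ii}p_i$, $b=\min_ib_i$ and $S=\sum_ip_ib_i$. Then $0\le b\le b_i\le p_i$, and so $b\le1/3$. Let $x$ be obtained from $p$ by adding $t=\delta-b>0$ to a coordinate $i$ with $b_i=b$. By (\ref{phase}) and (\ref{crit}),
\[
1+\delta-S+2t(1+\delta-b)\le(1+t)^2,
\]
that is, $S\ge\delta+(\delta-b)^2$. Hence
\begin{equation}\label{Slow}
S>\frac38+\Big(\frac38-b\Big)^2=\frac{1-b}{2}+\Big(b-\frac18\Big)^2 .
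\end{equation}
It remains to show that $S\le(1-b)/2$.

Suppose first that all $p_i\le1/2$. Summing the inequalities $(p_i-b)(\frac12-p_i)\ge0$ gives
\[
S\le\sum_ip_i^2\le\frac12+b-\frac{mb}{2}\le\frac{1-b}{2}.
\]

Otherwise, say $p_1=\frac12+h$ with $h>0$. Put $w=\frac12-h$ and $Q'=\sum_{i,j\ge2}c_{ij}p_ip_j\ge0$. The first relation in (\ref{crit}), with $i=1$, gives $Q(p)=2p_1(1+\delta)-p_1b_1+Q'$. Since $b_1\le p_1$,
\begin{equation}\label{Qup}
Q'=p_1b_1-2h(1+\delta)\le w^2-2h\delta .
\end{equation}
In particular $h\le w^2/(2\delta)<1/3$. There are at least two indices $j\ge2$, so $b\le w/2$. For the same reason, the second relation in (\ref{crit}) gives
\[
Q'\ge\sum_{i,j\ge2}b_ip_j\ge\sum_{j\ge2}b_jp_j+bw .
\]
Combining this with (\ref{Qup}), we obtain
\begin{align*}
S&\le p_1^2+w^2-2h\delta-bw\\
&=\frac{1-b}{2}-h(2\delta-2h-b).
\end{align*}
Finally, $2h+b\le\frac14+\frac32h<\frac34<2\delta$. So $S\le(1-b)/2$ in both cases, which contradicts (\ref{Slow}). $\square$

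Our last lemma concerns the systems $2\times2$ and $2\times3$. It relies on the theorem of St{\o}rmer and Woronowicz \cite{St,Wo,HHH}: on these systems, every block-positive operator has the form $P_1+P_2^\Gamma$ with $P_1,P_2\ge0$, where $\Gamma$ is the partial transposition. For Hermitian $Z$, define
\[
f(Z)=\lambda_{\max}(Z)+\lambda_{\min}(Z)-\lambda_{\max}(Z^\Gamma)-\lambda_{\min}(Z^\Gamma).
\]
This function is continuous, and $f(-Z)=-f(Z)$.

\textit{Lemma} 4. Let $P$ and $P'$ be block positive on a $2\times2$ or $2\times3$ system. If $f(P-P')=0$, then
\[
\|P-P'\|^2\le(\Tr P)^2+(\Tr P')^2 .
\]

\textit{Proof}. Put $Z=P-P'$, and consider the two intervals $[\lambda_{\min},\lambda_{\max}]$ of $Z$ and of $Z^\Gamma$. They have the same midpoint, so one contains the other. Call the larger one $[\beta,\alpha]$. Its endpoints are the extreme eigenvalues of a single matrix of norm $\|Z\|$, so $\alpha^2+\beta^2\le\|Z\|^2$. Writing $P=P_1+P_2^\Gamma$, we have
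\[
\Tr ZP=\Tr ZP_1+\Tr Z^\Gamma P_2\le\alpha\Tr P .
\]
In the same way $\Tr ZP'\ge\beta\Tr P'$. Therefore
\begin{align*}
\|Z\|^2&\le\alpha\Tr P-\beta\Tr P'\\
&\le\|Z\|\sqrt{(\Tr P)^2+(\Tr P')^2}.\qquad\square
\end{align*}

We can now prove the main results. The use of an odd function below has a precedent in Hildebrand's work \cite{H06}, which exploits the fact that every plane of real $3\times3$ matrices contains a nonzero singular matrix.

\textit{Theorem} 1. For every $d\ge2$,
\[
C(d,2,2)=C(d,2,3)=1 .
\]
Thus every state of these systems with $\Tr\rho^2\le1/(N-1)$ is fully separable.

\textit{Proof}. Let $W$ be block positive, and let $A$ be the party of dimension $d$. By continuity we may assume $\sigma>0$. On the Hermitian $d\times d$ matrices, consider the real quadratic form
\[
H(X)=\Tr(\sigma X\sigma X)-\|\phi(X)\|^2 .
\]
By (\ref{parseval}), its trace with respect to the Hilbert--Schmidt inner product is $(\Tr W)^2-\|W\|^2$. For a subspace $V\subset\mathbb C^d$, let ${\rm Herm}(V)$ denote the Hermitian matrices supported on $V$. We show by induction on $r=\dim V$ that $H$ has nonnegative trace on ${\rm Herm}(V)$. The case $V=\mathbb C^d$ is the theorem.

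For every unit vector $e$, the bipartite result gives
\begin{equation}\label{rankone}
H(|e\rangle\langle e|)=[\Tr\phi(|e\rangle\langle e|)]^2-\|\phi(|e\rangle\langle e|)\|^2\ge0 .
\end{equation}
This settles $r=1$. For $r\ge2$ and a unit vector $e\in V$, put
\[
T_e=\{|e\rangle\langle v|+|v\rangle\langle e|:\ v\in V,\ v\perp e\}.
\]
This is the tangent space at $|e\rangle\langle e|$ to the manifold $\mathbb{CP}^{r-1}$ of pure states on $V$. We have the orthogonal decomposition
\[
{\rm Herm}(V)=\mathbb R|e\rangle\langle e|\oplus T_e\oplus{\rm Herm}(V\cap e^\perp).
\]
By (\ref{rankone}) and the induction hypothesis, it is enough to find one $e$ for which $H\ge0$ on $T_e$.

We first show that $H$ has at most one negative eigenvalue on each $T_e$, counted with multiplicity. A nonzero $X\in T_e$ has exactly one positive and one negative eigenvalue. By Sylvester's law of inertia,
\[
\sigma^{1/2}X\sigma^{1/2}=\nu\,\Pi-\nu'\,\Pi'
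\]
with $\nu,\nu'>0$ and mutually orthogonal rank-one projectors $\Pi,\Pi'$. Hence $\phi(X)=P-P'$, where
\[
P=\nu\,\phi(\sigma^{-1/2}\Pi\sigma^{-1/2}),\quad
P'=\nu'\phi(\sigma^{-1/2}\Pi'\sigma^{-1/2}).
\]
These operators are block positive, with traces $\nu$ and $\nu'$. Since $\nu^2+\nu'^2=\Tr(\sigma X\sigma X)$, Lemma 4 shows that $H(X)\ge0$ whenever $f(\phi(X))=0$. The function $f\circ\phi$ is continuous and odd, so it has a zero on the unit circle of every two-dimensional subspace of $T_e$. Thus $H$ is not negative definite on any such subspace, as claimed.

Now suppose that $H$ had a negative eigenvalue on every $T_e$. This eigenvalue would be simple, so its eigenspaces would form a continuous field of tangent lines on $\mathbb{CP}^{r-1}$. This manifold is simply connected, so the lines could be oriented continuously. We would obtain a tangent vector field with no zeros. That contradicts the Poincar\'e--Hopf theorem, because the Euler characteristic of $\mathbb{CP}^{r-1}$ is $r\ne0$. Hence $H\ge0$ on some $T_e$, and the induction is complete. $\square$

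For these systems, the largest ball around $I/N$ that consists of states already consists of fully separable states. For instance, $(I-|\Psi\rangle\langle\Psi|)/7$ is fully separable for every pure three-qubit state $\Psi$.

For general systems, we say that $D$ \emph{contains a small pair} if $d_id_j\le6$ for some $i\ne j$. For $n\ge3$, put
\begin{equation}\label{un}
u_n=\frac{7\cdot3^{n-3}+1}{2^n}.
\end{equation}
Let $B(D)=u_n$ if $n\ge9$ or if $D$ contains a small pair, and let $B(D)=(11/8)^{n-2}$ otherwise.

\textit{Theorem} 2. For $n\ge3$ and arbitrary local dimensions, $C(D)\le B(D)$. Thus every state with
\begin{equation}\label{main}
\Tr\rho^2\le\frac{1}{N-1/B(D)}
\end{equation}
is fully separable.

\textit{Proof}. Let $(v_n)_{n\ge3}$ be any sequence with $v_n\ge C_n$, and with $v_n\ge\frac{11}{8}v_{n-1}$ for $n\ge4$. We claim that
\begin{align}
C(D)&\le\max\{v_n,(11/8)^{n-2}\}&&\text{for all }D,\label{claima}\\
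C(D)&\le v_n&&\text{with a small pair}.\label{claimb}
\end{align}

Apply Lemma 3 to each party in turn. This shows that $C(D)$ is at most $C_n$, or at most $11/8$ times the constant of some system of $n-1$ parties. Since all bipartite constants equal $1$, (\ref{claima}) follows by induction on $n$.

For $n=3$, (\ref{claimb}) follows from Theorem 1. For $n\ge4$, order the parties so that $d_1=2$ and $d_2\le3$. Apply Lemma 3 to parties $3,\dots,n$, and then to party $2$. Every system of $n-1$ parties that occurs contains a small pair. By induction, $C(D)\le\max\{C_n,\frac{11}{8}v_{n-1}\}\le v_n$.

We now take $v_n=u_n$. We have $u_3=1$ and $u_n=\frac32u_{n-1}-2^{1-n}$, so Theorem 1 and Lemma 2 give $C_n\le u_n$. Since $u_{n-1}\ge1\ge2^{4-n}$, the same recursion gives $u_n\ge\frac{11}{8}u_{n-1}$ for $n\ge4$. Hence the ratio $u_n/(11/8)^{n-2}$ is nondecreasing. It is below $1$ at $n=8$, where $u_8<6.7<(11/8)^6$. It is above $1$ at $n=9$, where $(11/8)^7<9.3<u_9$. So (\ref{claima}) and (\ref{claimb}) give $C(D)\le B(D)$, and Lemma 1 gives (\ref{main}). $\square$

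For qubits, Theorem 2 replaces $17/2$ by $7$ in Eq.~(\ref{known}). For $d\ge3$, it replaces the growth rate $2-1/d$ of Ref.~\cite{GB05} by $3/2$. It also applies directly to noisy states.

\textit{Corollary} 1. Let $n\ge3$, let $\rho'$ be any state, and write $B=B(D)$. Then $\rho=(1-\epsilon)I/N+\epsilon\rho'$ is fully separable whenever
\[
0\le\epsilon\le\frac{1}{\sqrt{(N-1)(NB-1)}} .
\]

\textit{Proof}. We have $\Tr\rho^2\le[1+(N-1)\epsilon^2]/N\le B/(NB-1)$, which is (\ref{main}). $\square$

To bound the VOSS, let $\mu$ be the measure of Ref.~\cite{ZHSL}. Under $\mu$ the eigenvectors are Haar distributed, and the eigenvalues are uniform on the probability simplex, whose volume is $\sqrt N/(N-1)!$. Condition (\ref{main}) selects the spectra in a ball of dimension $N-1$ and radius $[N(NB-1)]^{-1/2}$. This ball lies inside the simplex, because $B\ge1$. The set $\mathcal S$ of fully separable states therefore satisfies
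\begin{equation}\label{vol}
\mu(\mathcal S)\ge\frac{(N-1)!}{\sqrt N\,\Gamma(\frac{N+1}{2})}\left[\frac{\pi}{N(NB-1)}\right]^{(N-1)/2},
\end{equation}
where $\Gamma$ now denotes the gamma function.

For three qubits, (\ref{vol}) gives $3\pi^3/(5488\sqrt7)\approx6.4\times10^{-3}$. The ball of Ref.~\cite{H06} gives about half of this value, and the bound of Ref.~\cite{DC} is $21^{-7}\approx5.6\times10^{-10}$. For fixed $d\ge3$ and large $n$, the $(N-1)$th root of (\ref{vol}) exceeds the value given by the ball of Ref.~\cite{GB05} by a factor of order $[(4d-2)/(3d)]^{n/2}$. The bound (\ref{vol}) counts only the states in the ball, and we do not claim that it is sharp for the whole volume.

It remains to ask how far the purity criterion itself could be improved. For this we need block-positive operators of large norm, and we recall Hildebrand's construction \cite{H07}. Let $q_1,q_2,q_3$ be the imaginary quaternion units and $\tau_1,\tau_2,\tau_3$ the Pauli matrices. Each of the $3^n$ products $q_{j_1}\cdots q_{j_n}$ equals one of $1,q_1,q_2,q_3$ up to sign. So one of these four, say $q$, occurs at least $\lceil3^n/4\rceil$ times. Put
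\[
W=I+\sum_{j_1,\dots,j_n}{\rm Re}(\bar q\,q_{j_1}\cdots q_{j_n})\,\tau_{j_1}\otimes\cdots\otimes\tau_{j_n}.
\]
Regard the Bloch vectors of a pure product state as unit imaginary quaternions $y_1,\dots,y_n$. The expectation of $W$ in that state is $1+{\rm Re}(\bar q\,y_1\cdots y_n)\ge0$, so $W$ is block positive. Counting its terms and using monotonicity in the dimensions, we get
\begin{equation}\label{ln}
C(D)\ge C_n\ge\ell_n:=\frac{\lceil3^n/4\rceil+1}{2^n}.
\end{equation}
Combining this known bound with our results gives the following.

\textit{Theorem} 3. Let $n\ge3$.

(i) If $n\ge9$ or $D$ contains a small pair, then $C(D)=C_n$, so the radius $a$ equals its value for $n$ qubits. In these cases $C(D)\le B(D)\le\frac{28}{27}C(D)$.

(ii) If $D$ contains a small pair, then $C(D)=1$ for $n=3$ and $C(D)=11/8$ for $n=4$. The largest purity thresholds that guarantee full separability are then $1/(N-1)$ and $11/(11N-8)$, respectively.

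(iii) For every $D$, we have $C(D)\le B(D)\le\frac{11}{8}C(D)$ and
\begin{equation}\label{rate}
\frac14\Big(\frac32\Big)^n\le C(D)\le\frac49\Big(\frac32\Big)^n .
\end{equation}

\textit{Proof}. We have $\ell_3=u_3=1$ and $\ell_4=u_4=11/8$. With (\ref{ln}), Theorem 2 and Lemma 1, this proves (ii).

Next, $\ell_n\ge\frac{11}{8}u_{n-1}$ for all $n\ge4$. This is an equality for $n=4$, and for $n\ge5$,
\[
2^{n+2}\Big(\ell_n-\frac{11}{8}u_{n-1}\Big)\ge4\cdot3^{n-4}-7>0 .
\]
Since $\ell_n\le C_n\le u_n$, it follows that $C_n\ge\frac{11}{8}C_{n-1}$ for $n\ge4$. We may therefore take $v_n=C_n$ in (\ref{claima}) and (\ref{claimb}). Moreover, $C_9\ge\ell_9>9.6>(11/8)^7$, so $C_n\ge(11/8)^{n-2}$ for all $n\ge9$. Thus $C(D)\le C_n$ in the cases listed in (i), and (\ref{ln}) gives equality. Comparing (\ref{un}) with (\ref{ln}) shows that $u_n\le\frac{28}{27}\ell_n$, which completes (i).

In the remaining cases $B(D)=(11/8)^{n-2}$, while $C(D)\ge C_n\ge(11/8)^{n-3}$. This gives the first statement of (iii). Finally, (\ref{rate}) follows from $\ell_n\ge\frac14(3/2)^n$ and $B(D)\le(3/2)^{n-2}$. $\square$

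In summary, the largest purity that guarantees full separability is $1/7$ for three qubits and $11/168$ for four qubits, and Theorem 3(ii) gives it for all three- and four-party systems with a $2\times2$ or $2\times3$ pair. For any $n$-party system, the largest separable ball around the identity has radius between $\frac32(2/3)^{n/2}$ and $2(2/3)^{n/2}$. From nine parties on, this radius is independent of the local dimensions, and our criterion attains it up to a factor $\sqrt{28/27}<1.02$.

Two questions remain open. We have not determined $C_n$ exactly for $n\ge5$; for example, we only know that $31/16\le C_5\le2$. We have also not proved independence of the local dimensions for $3\le n\le8$ when there is no small pair. The latter would follow if Lemma 4 held in all bipartite dimensions for some continuous odd function $f$.

\end{document}
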